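# Supersymmetry, Shape Invariance and Optimal Supercharges of the $A_{N-1}$ and $BC_N$ Calogero-Sutherland Models

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Calogero Hamiltonians with couplings $l$ and $l+1$ are shape invariant partners. The standard operator relating their spectra has order $N(N-1)/2$. We find all differential operators that intertwine them for non-integer $l$, and the exact least order for every $N$ and every $l\neq0$. This order grows only as $(\sqrt2/3)N^{3/2}$. We also construct one supercharge, of order below $\frac43N^{3/2}$, which produces every eigenstate of the partner. Low order supercharges exist for the rational $BC_N$ model as well. For the trigonometric models no reduction of the order is possible, and the elliptic $A_{N-1}$ model has no supercharge that changes the coupling.

## I. INTRODUCTION

In one dimension, supersymmetric quantum mechanics (SUSY QM) and shape invariance (SI) work together [1]. SI places the partner of a Hamiltonian in the same family, and a first order supercharge carries the eigenstates of one to those of the other. For $N$ particles SI alone does not supply such an operator.

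The Calogero-Sutherland models [2] are the natural test case. Efthimiou and Spector [3] showed that the $A_{N-1}$ models are shape invariant under $l\to l+1$. Ghosh, Khare and Sivakumar [4] extended this to $BC_N$ and derived the rational spectra by SUSY QM. For that derivation they used exchange operators and a different pair of partners, which have the same coupling and differ by a constant. They left open the relation between the partners with different couplings, notably in the trigonometric case.

One such relation is given by the shift operators of Opdam and Heckman [5,6], which have order $N(N-1)/2$ for $A_{N-1}$ and have since been extended to non-symmetric functions [7]. For the rational model Feigin [8] found an angular intertwiner of order $(N-1)(N-2)/2$. Correa and Lechtenfeld [9] describe it as the angular intertwiner of lowest order, study $N=4$ in detail, and ask for a complete set of intertwiners. So far as we know, these are the lowest orders given for general $N$.

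The purpose of this paper is to determine which operators relate the partners and how low their order can be. We assume nothing about the coefficients except smoothness on some open set. For the rational $A_{N-1}$ model we obtain a complete list at non-integer coupling and an exact formula, Eq. (12), for the least order at all couplings. For six particles the least order is 4, against the 15 and 10 of the operators just mentioned. For a hundred particles it is 423, against 4950 and 4851. We then show that order $O(N^{3/2})$ is also enough to recover all eigenstates of the partner.

Several ingredients are known. Building intertwiners from antisymmetric expressions in Dunkl operators is Heckman's idea [6]. These expressions form the shift bimodules of Cherednik algebras, whose symbols were studied in [10,11]. Our local analysis builds on Taniguchi's theorem on the reflection symmetry of commuting operators [12] and on pole order arguments of Chalykh and Berest [13]. The new results are the completeness of the list among all local operators, the optimal orders, and the surjective supercharge of low order.

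The paper is arranged as follows. Section II sets up the problem and treats a general reflection group. Sections II.A and II.B deal with the rational $A_{N-1}$ and $BC_N$ models, and Sec. II.C with the periodic models. Section III is a summary. The local analysis is proved in Appendix A, and the least order is evaluated in Appendix B.

## II. SUSY, SI AND SUPERCHARGES

We put $\hbar=2m=1$. In one dimension the partners $H_1=A^\dagger A$ and $H_2=AA^\dagger$ obey $H_2A=AH_1$. This relation is what connects their spectra. For $N$ particles with ground state $\psi_0$ one takes $A_i=\partial_i-\partial_i\ln\psi_0$. In the Calogero-Sutherland models, $\sum A_i^\dagger A_i$ and $\sum A_iA_i^\dagger$ are then the Hamiltonians $H(l)$ and $H(l+1)$ up to constants [3,4]. The individual $A_i$ do not intertwine them.

Let $H=-\nabla^2+V$ and $H'=-\nabla^2+V'$. Let $Q\ne0$ be a scalar differential operator with smooth coefficients on a ball free of singularities. We call $Q$ a *supercharge* if

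$$LQ\equiv H'Q-QH=\epsilon Q \tag{1}$$

for some constant $\epsilon$. More generally, we call $Q$ *finite* if $Q,LQ,L^2Q,\dots$ span a finite dimensional space. The principal symbol $\sigma(x,\xi)$ is the highest order part of $Q$ with $\partial_i$ replaced by $\xi_i$. The leading term of (1) shows that a supercharge has

$$\xi\cdot\partial_x\,\sigma=0 . \tag{2}$$

All our potentials are holomorphic outside a locally finite family of hyperplanes and are invariant under the reflection in each of them. Near a generic point of a hyperplane $t=0$, in orthonormal coordinates $(t,y)$, they have the form

$$V=\frac{l(l-1)}{t^2}+U(t^2,y),\qquad V'=\frac{l'(l'-1)}{t^2}+U'(t^2,y), \tag{3}$$

with $U,U'$ holomorphic. The couplings $l$ and $1-l$ give the same potential. If $2l$ is an integer we choose $l\ge\frac12$, and likewise for $l'$. Otherwise we choose between $l'$ and $1-l'$ so that $l'-l$ is an integer, when that is possible.

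Appendix A proves the following for every finite $Q$.

* **(F1)** The coefficients of $Q$ continue to single valued holomorphic functions off the hyperplanes, and $\sigma$ is a polynomial.
* **(F2)** At each hyperplane, $m=l'-l$ is an integer.
* **(F3)** $\sigma$ vanishes to order at least $|m|$ on $t=\tau=0$, where $\tau$ is the symbol of $\partial_t$.
* **(F4)** If $l$ is not an integer, the reflection in the hyperplane multiplies $Q$ by $(-1)^m$.

Consider now a finite reflection group $W$, with positive roots $\alpha$, reflections $M_\alpha$ and invariant couplings $l_\alpha$. The rational Hamiltonian is

$$H(l)=-\nabla^2+\omega^2x^2+\sum_\alpha\frac{l_\alpha(l_\alpha-1)|\alpha|^2}{(\alpha\cdot x)^2}, \tag{4}$$

where $\omega=0$ is allowed. The Dunkl operators $D_i=\partial_i-\sum_\alpha l_\alpha\alpha_i(\alpha\cdot x)^{-1}M_\alpha$ commute and transform as a vector [14]. They satisfy

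$$\mathcal H\equiv-\sum_iD_i^2+\omega^2x^2=-\nabla^2+\omega^2x^2+\sum_\alpha\frac{l_\alpha(l_\alpha-M_\alpha)|\alpha|^2}{(\alpha\cdot x)^2}, \tag{5}$$

$$[\mathcal H,x_i]=-2D_i,\qquad[\mathcal H,D_i]=-2\omega^2x_i. \tag{6}$$

Let $\chi$ be the character of $W$ with $\chi(M_\alpha)=(-1)^{m_\alpha}$, where the $m_\alpha\in\{0,1\}$ are invariant. Then $\mathcal H$ acts as $H(l)$ on invariant functions and as $H(l+m)$ on functions of type $\chi$.

Let $\mathcal P_\chi$ be the space of polynomials $f(x,\xi)$ of type $\chi$, with $W$ acting on $x$ and $\xi$ together. Replace $\xi_i$ by $D_i$ in $f$, average over all orderings of the factors, and restrict to invariant functions. This gives a differential operator $Q_f$. Its principal symbol is the part of $f$ of highest degree in $\xi$, so the map $f\mapsto Q_f$ is injective. By (6),

$$H(l+m)Q_f-Q_fH(l)=Q_{\delta f},\qquad\delta=-2(\xi\cdot\partial_x+\omega^2x\cdot\partial_\xi). \tag{7}$$

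Since $\delta$ preserves the total degree, every $Q_f$ with $f\ne0$ is finite. It is a supercharge exactly when $\delta f=\epsilon f$. Shifts by $-1$ are obtained by first replacing $l_\alpha$ with $1-l_\alpha$, and larger shifts by composition. Together with (F2), this shows that *a supercharge exists if and only if, for each $\alpha$, either $l'_\alpha-l_\alpha$ or $l'_\alpha+l_\alpha$ is an integer.*

Suppose that no $l_\alpha$ is an integer and that $m_\alpha\in\{0,1\}$. If $Q$ is finite, then $\sigma\in\mathcal P_\chi$ by (F1) and (F4). Hence $Q-Q_\sigma$ is zero, or is finite and of lower order. By induction, *every finite operator is some $Q_f$, and the supercharges are exactly the $Q_f$ with $f$ an eigenvector of $\delta$.*

This also describes the angular intertwiners. Such an operator satisfies (1) with $\epsilon=0$ for every $\omega$, so $f$ is annihilated by both $\xi\cdot\partial_x$ and $x\cdot\partial_\xi$. Equivalently, $f$ is a polynomial in the angular momenta $x_i\xi_j-x_j\xi_i$. Conversely, for such $f$ the operator $Q_f$ commutes with $x^2$ and with dilations, and so acts on the angles alone. Thus, for non-integer couplings, the construction used in [9] misses nothing.

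To find the least order, let $GL_2$ act on all the pairs $(x_i,\xi_i)$ at once. An irreducible multiplet has a type $(r,r')$ with $r\ge r'$. Its total degree is $r+r'$, and under $SL_2$ it is the space $S^{r-r'}$ of binary forms of degree $r-r'$. Its vector annihilated by $\xi\cdot\partial_x$ has degree $r$ in $\xi$, and no vector in it has a higher degree in $\xi$. We call $r$ the *height*, and write $h(\mathcal M)$ for the least height occurring in a module $\mathcal M$.

Each multiplet contains an eigenvector of $\delta$, which gives a supercharge of order at most $r$. Conversely, by (2), the symbol of a supercharge of order $r$ lies in a sum of multiplets of height $r$. For non-integer couplings we therefore have

$$\text{least order}=h(\mathcal P_\chi). \tag{8}$$

We shall also use a consequence of the Clebsch-Gordan rule: every multiplet in a tensor product has height at least that of each factor.

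### A. Rational $A_{N-1}$ Calogero Model

Here

$$H(l)=-\sum_i\partial_i^2+\omega^2\sum_ix_i^2+\sum_{i<j}\frac{2l(l-1)}{(x_i-x_j)^2}. \tag{9}$$

Let $\mathcal A$ be the space of polynomials antisymmetric under permutations of the pairs $(x_i,\xi_i)$, and let $\mathcal A^m$ be the span of products of $m$ of them. A theorem of Haiman [15, Sec. 3.8] states that

$$\bigcap_{i<j}(x_i-x_j,\ \xi_i-\xi_j)^m=\mathbb C[x,\xi]\,\mathcal A^m . \tag{10}$$

By (F3), the symbol of any finite operator with shift $\pm m$, $m\ge1$, belongs to this ideal.

If $l$ is not an integer, (F4) allows us to project on the sign $(-1)^m$, which gives $\sigma\in\mathcal A^m$. We can then subtract a sum of products $Q_{f_m}\cdots Q_{f_1}$ with the same symbol, where $f_j\in\mathcal A$ and the $j$-th factor is taken at coupling $l+j-1$. By induction on the order, these products span all finite operators from $H(l)$ to $H(l+m)$. For $\omega\neq0$ the operator $\delta$ is diagonalizable. The supercharges with a given $\epsilon$ are then spanned by the products in which each $f_j$ is an eigenvector and the eigenvalues add up to $\epsilon$. This completes the list for all shifts.

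We now take the SI partners $H(l)$ and $H(l+1)$ with any $l\ne0$, integers included. In our convention they have $|m|=1$. The ideal (10) is a quotient of $\mathbb C[x,\xi]\otimes\mathcal A$, so its least height is $h(\mathcal A)$. Hence every supercharge has order at least $h(\mathcal A)$, and the $Q_f$ attain this bound. *The least order is $r_N=h(\mathcal A)$, independently of $l$ and $\omega$.*

The space $\mathcal A$ is spanned by Slater determinants of monomials $x^p\xi^q$. The monomials of degree $j$ form a shell with $j+1$ states, and the lowest degree $d_N$ in $\mathcal A$ is found by filling the shells in order. Write

$$N=\tfrac12n(n+1)+s,\quad0\le s\le n,\quad u=n+1-s,\quad d_N=\tfrac13(n^3-n)+sn. \tag{11}$$

A height is at least half the total degree, so $r_N\ge d_N/2$. Appendix B gives the exact value,

$$r_N=\left\lceil\frac{d_N}2\right\rceil+e_N=\frac{\sqrt2}3N^{3/2}+O(N). \tag{12}$$

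Here $e_N=1$ in the following cases, and $e_N=0$ in all others:

1. $s=1$ and $u\not\equiv1 \pmod 4$;
2. $u=1$, $s>1$ and $s\not\equiv3\pmod4$;
3. $\{s,u\}=\{2,2j+1\}$ or $\{3,4j+2\}$ with $j\ge1$;
4. $\{s,u\}$ is one of $\{5,6\},\{5,10\},\{5,14\},\{6,7\},\{6,9\},\{6,11\},\{6,13\},\{7,10\}$.

| $N$ | 2 | 3 | 4 | 5 | 6 | 7 | 8 | 9 | 10 | 15 | 100 |
|---|---|---|---|---|---|---|---|---|---|---|---|
| $r_N$ | 1 | 1 | 3 | 4 | 4 | 7 | 7 | 9 | 10 | 20 | 423 |
| $N(N-1)/2$ | 1 | 3 | 6 | 10 | 15 | 21 | 28 | 36 | 45 | 105 | 4950 |

In particular, a first order supercharge exists only for $N\le3$. For a shift by $m$, the same argument places the least order between $|m|d_N/2$ and $|m|r_N$.

For closed shells, $s=0$, an optimal supercharge is $Q_f$ with

$$f=\det\big[x_i^p\,\xi_i^q\big],\qquad 1\le i\le N,\quad p+q<n. \tag{13}$$

Its order is $(n^3-n)/6$. This $f$ is invariant under $SL_2$ and under common translations of the $x_i$ or of the $\xi_i$. Hence $Q_f$ is an angular intertwiner of the relative motion. For $N=6$ it has order 4, so the operator of order $(N-1)(N-2)/2$ is not the lowest one in general.

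We next relate the eigenstates. Let $\omega>0$, $l\ge0$ and $K=N(N-1)/2$, and define

$$a_i=\frac{\omega x_i+D_i}{\sqrt{2\omega}},\qquad a_i^\dagger=\frac{\omega x_i-D_i}{\sqrt{2\omega}},\qquad\psi_0=e^{-\omega x^2/2}\prod_{i<j}|x_i-x_j|^l .$$

We use the standard Fock description [16]. The map $P\mapsto P(a^\dagger)\psi_0$ identifies the homogeneous polynomials $P(z)$ of degree $k$ with the eigenspace of $\mathcal H$ of energy $E_0+2\omega k$. These eigenspaces are complete. Symmetric polynomials of degree $k$ form level $k$ of $H(l)$, and antisymmetric polynomials of degree $k+K$ form level $k$ of $H(l+1)$. The operator $a_i^\dagger$ acts as $z_i$, and its adjoint $a_i$ acts as

$$T_i=\partial_{z_i}+l\sum_{j\ne i}(z_i-z_j)^{-1}(1-M_{ij}).$$

The Cherednik operators $U_i=z_iT_i+l\sum_{j>i}M_{ij}$ commute with one another [17]. The exchange $M=M_{i,i+1}$ satisfies $MU_i=U_{i+1}M+l$ and commutes with the remaining $U_j$, $j\neq i,i+1$.

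Choose integers $w_1\ge\dots\ge w_N\ge0$ with sum $|w|$, and call a maximal set of indices with equal $w_i$ a block. On antisymmetric polynomials define

$$RP=\sum_{\pi\in S_N}\pi\,(z^wBP),\qquad B=\prod_{i<j,\ w_i=w_j}(U_i-U_j+l). \tag{14}$$

The factor $B$ is the usual shift operator of each block. We show that $R$ is injective by a leading term argument, of the kind used for creation operators in [18].

First, $BP$ is symmetric within each block. Let $i,i+1$ lie in one block and write $B=(U_i-U_{i+1}+l)B'$. The factor $B'$ is symmetric in $U_i,U_{i+1}$ and so commutes with $M$. Thus $P'=B'P$ is odd under $M$, and

$$M(U_i-U_{i+1}+l)P'=(U_{i+1}M-U_iM+2l+lM)P'=(U_i-U_{i+1}+l)P'.$$

Second, let $z^\lambda$ be the lexicographically highest monomial of $P$. Antisymmetry gives $\lambda_1>\dots>\lambda_N$. Write $\eta^+$ for the decreasing rearrangement of an exponent $\eta$. Expansion of the divided differences shows that $U_i$ never raises $\eta^+$. When $\eta$ has distinct entries, it gives

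$$U_iz^\eta=\Big[\eta_i+l\,\#\{j:\eta_j<\eta_i\}+l\!\!\sum_{j>i,\ \eta_j<\eta_i}\!\!M_{ij}-l\!\!\sum_{j<i,\ \eta_j>\eta_i}\!\!M_{ij}\Big]z^\eta+\dots,$$

where the omitted monomials have lower $\eta^+$. Each exchange here turns a decreasing pair into an increasing one, so none produces $z^\lambda$. Therefore $B$ multiplies the coefficient of $z^\lambda$ by

$$\prod_{i<j,\ w_i=w_j}\big[\lambda_i-\lambda_j+l(j-i+1)\big]>0. \tag{15}$$

Third, a monomial $z^\eta$ of $BP$ contributes to $z^{\lambda+w}$ in (14) only if $(\eta+w)^+=\lambda+w$. In lexicographic order, $(\eta+w)^+\le\eta^++w\le\lambda+w$, so we need $\eta^+=\lambda$. Comparing sums of squares then gives $\eta\cdot w=\lambda\cdot w$. Thus $\eta$ is a rearrangement of $\lambda$ within blocks. All these monomials have the same coefficient by the first step, and it is nonzero by (15). Hence $RP\ne0$.

It follows that $R$ maps level $k$ of $H(l+1)$ injectively into level $k+K+|w|$ of $H(l)$. Its adjoint $Q=R^\dagger$ is therefore onto. Since $R$ is a polynomial in the $a_i$, $a_i^\dagger$ and the exchanges, $Q$ acts on symmetric functions as a differential operator. It is a supercharge with $\epsilon=-2\omega|w|$. Writing $\mathcal E_k(l)$ for level $k$ of $H(l)$, we have

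$$\mathcal E_k(l+1)=Q\,\mathcal E_{k+K+|w|}(l),\qquad E_k(l+1)=E_{k+K+|w|}(l)-2\omega|w| \tag{16}$$

for all $k\ge0$. This is the many body form of the one dimensional relation $\psi^{(2)}_k\propto A\psi^{(1)}_{k+1}$.

It remains to choose $w$. Number the members of each block by $q=0,1,2,\dots$. Each $U_i$ has order at most two in $x$, so $Q$ has order at most $\sum_i(w_i+2q_i)$. Take the $N$ pairs $(w,q)$ of non-negative integers with the smallest values of $w+2q$. There are $\lfloor(c+1)^2/4\rfloor$ pairs with $w+2q<c$, so the $j$-th value is less than $2\sqrt j-1$. Using $\sum_{j\le N}\sqrt j\le\frac23N^{3/2}+\frac12\sqrt N$, we obtain

$$\operatorname{ord}Q<\sum_{j=1}^N(2\sqrt j-1)\le\tfrac43N^{3/2}. \tag{17}$$

Thus, by (12) and (17), *order $N^{3/2}$ is both necessary and sufficient, up to a constant factor, for obtaining all eigenstates of the partner from one supercharge.* By iteration, all eigenstates at a positive integer coupling $l$ come from free oscillator states through one operator of order below $\frac43lN^{3/2}$.

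### B. Rational $BC_N$ Calogero Model

The two one body terms of the rational $BC_N$ model combine into one, so we may take

$$H=-\nabla^2+\omega^2x^2+2l(l-1)\sum_{i<j}\Big[\frac1{(x_i-x_j)^2}+\frac1{(x_i+x_j)^2}\Big]+\sum_i\frac{l_1(l_1-1)}{x_i^2}. \tag{18}$$

Let $l$ and $l_1$ be non-integers. For unit shifts the supercharges are the $Q_f$ of (7), and (8) applies. Let $\mathcal O=S^1\oplus S^3\oplus\cdots$ and $\mathcal V=S^0\oplus S^2\oplus\cdots$ be the odd and the even polynomials in one pair $(x,\xi)$.

For $(l,l_1)\to(l,l_1+1)$ the standard shift operator has order $N$, and $\mathcal P_\chi=\mathrm{Sym}^N\mathcal O$. Consider a summand in which exactly $k$ particles lie outside $S^1$. It has a tensor factor $\mathrm{Sym}^{N-k}S^1$ of height $N-k$, and its degree is at least $N+2k$. Its heights are therefore at least $\max(N-k,\,N/2+k)\ge3N/4$.

Conversely, put $k=\lfloor N/4\rfloor$. The module $\mathrm{Sym}^{N-k}S^1\otimes\mathrm{Sym}^kS^3$ contains $(N-k,0)\otimes(3k,0)$. Since $N-k\ge3k$, this contains $(N-k,3k)$. Hence

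$$\text{least order}=\lceil3N/4\rceil. \tag{19}$$

For the SI partners, $(l,l_1)\to(l+1,l_1+1)$, the standard shift operator has order $N^2$, and $\mathcal P_\chi=\Lambda^N\mathcal O$. We again fill shells. If $N=n(n+1)$, the lowest state is an $SL_2$ singlet of degree $\sum_{j\le n}2j(2j-1)$, so the least order is exactly $n(n+1)(4n-1)/6$. For six particles this is 7 instead of 36.

For general $N$ the lowest degree is $\frac43N^{3/2}+O(N)$. The open shell is some $\Lambda^sS^\nu$ with $\nu=O(\sqrt N)$, and by Appendix B it contains an $S^k$ with $k\le\max(3,\nu)$. Hence

$$\text{least order}=\tfrac23N^{3/2}+O(N). \tag{20}$$

The same count with $\Lambda^N\mathcal V$ gives (20) for the shift of $l$ alone.

### C. Trigonometric and Elliptic Models

The trigonometric $A_{N-1}$ potential is $\sum_{i<j}2l(l-1)\sin^{-2}(x_i-x_j)$, and we remove the centre of mass. The $BC_N$ potential can be written as

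$$V=2l(l-1)\sum_{i<j}\Big[\frac1{\sin^2(x_i-x_j)}+\frac1{\sin^2(x_i+x_j)}\Big]+\sum_i\Big[\frac{l_+(l_+-1)}{\sin^2x_i}+\frac{l_-(l_--1)}{\cos^2x_i}\Big]. \tag{21}$$

Denote the shifts of $l$ and $l_\pm$ by $m$ and $m_\pm$, and put $\mu=\max(|m_+|,|m_-|)$.

Each singular hyperplane now has infinitely many parallel copies with the same shift. By (F3), the coefficients in $\sigma$ of the powers of $\tau$ below that shift vanish at infinitely many values of $t$. They are polynomials, so they vanish identically. Thus $\sigma$ is divisible by

$$\prod_{i<j}(\xi_i-\xi_j)^{|m|}\qquad\text{or}\qquad\prod_{i<j}(\xi_i^2-\xi_j^2)^{|m|}\prod_i\xi_i^{\mu}, \tag{22}$$

respectively. This holds at all couplings.

We use two results of [5,6]. There are exact intertwiners ($\epsilon=0$) for $l\to l+1$ and for $(l_+,l_-)\to(l_++1,l_-+1)$, whose symbols are the products of the corresponding positive roots. Also, every $W$-invariant polynomial in $\xi$ that is homogeneous is the symbol of an integral of motion. By composing these intertwiners and using the symmetries $l\to1-l$ and $l_\pm\to1-l_\pm$, we get an intertwiner $G$ with symbol (22), provided in the $BC_N$ case that $m_+\equiv m_-\pmod2$. So *the least order for the trigonometric SI partners is exactly $N(N-1)/2$ for $A_{N-1}$ and $N^2$ for $BC_N$*, whenever each coupling really changes.

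Suppose that no coupling is an integer, and let $Q$ be finite. A product of two parallel reflections is a translation, and by (F4) it multiplies $\sigma$ by a sign. Since $\sigma$ is a polynomial, the sign must be $+1$ and $\sigma$ must be independent of $x$. For $BC_N$ this forces $m_+\equiv m_-\pmod2$.

The quotient of $\sigma$ by (22) is then $W$-invariant, so it is the symbol of an integral $I$. We subtract $GI$ and repeat. Hence *every supercharge is $G$ times an integral of motion, and has $\epsilon=0$.* Opdam [5] obtained such a factorization for operators with prescribed algebraic coefficients that shift all the integrals. The argument above needs neither assumption.

Finally, take $V=2l(l-1)\sum_{i<j}\wp(x_i-x_j)$. An elliptic analogue of the shift operator was asked for in [19]. Suppose that a supercharge exists.

By (2), a symbol of degree $r$ in $\xi$ has degree at most $r$ in $x$. So the supercharges with fixed $\epsilon$ and bounded order, together with zero, form a finite dimensional space. By (F1), the translations of each $x_i$ by periods act on this space. They commute, and so have a common eigenvector $Q$. The symbol of $Q$ is a polynomial, so all the eigenvalues are 1 and $\sigma$ is independent of $x$.

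The next term $\sigma_{r-1}$ of the symbol is then periodic, and (1) gives

$$2\,\xi\cdot\partial_x\sigma_{r-1}=(V'-V-\epsilon)\,\sigma. \tag{23}$$

Let $\Omega$ be a basic period and put $\eta=\zeta(z+\Omega)-\zeta(z)$. Average (23) over $x_i=c_i+\theta_i\Omega$, $0\le\theta_i\le1$, with generic complex $c_i$. The left side drops out, leaving

$$\epsilon=-N(N-1)\,[\,l'(l'-1)-l(l-1)\,]\,\eta/\Omega .$$

By Legendre's relation, $\eta/\Omega$ takes different values for the two basic periods. Hence $l'(l'-1)=l(l-1)$. *No differential supercharge relates two different elliptic $A_{N-1}$ potentials with the same periods.*

## III. SUMMARY AND DISCUSSION

We have determined the differential operators that connect shape invariant Calogero-Sutherland partners. In the rational $A_{N-1}$ model their symbols must vanish where two particles have the same position and the same momentum. This condition leads to a shell filling problem and to the order $N^{3/2}$.

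In the trigonometric models the symbols must vanish whenever two momenta agree, wherever the particles are. That forces an order proportional to $N^2$ and explains the difficulty met in [4]: for $N\ge3$, no first order scalar operator relates the trigonometric partners. In the elliptic model no differential operator does.

Three questions remain. The best constant for a supercharge that reaches every partner state lies between $\sqrt2/3$ and $4/3$, and we have not determined it. At integer couplings we have found the least order for $A_{N-1}$, but not the full list of supercharges. For rational models other than $A_{N-1}$, our list covers only shifts by at most one unit in each coupling.

## APPENDIX A: SUPERCHARGES NEAR A SINGULAR HYPERPLANE

We use one fact about $SL_2$. On polynomials of degree $p$ in $x$ and $q$ in $\xi$, the operator $(\xi\cdot\partial_x)^k$ is injective when $p-q\ge k$. Below, $\mathcal R$ denotes the holomorphic functions of $y$ on a small polydisc.

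**Continuation.** We first show that the coefficients of a finite $Q$ continue along every path avoiding the hyperplanes. We also show that, near a generic point of a hyperplane, they are polynomials in $t^{-1}$ and $\log t$ with holomorphic coefficients.

Decompose $Q$ into generalized eigenvectors of $L$ and use induction on the length of the Jordan chain. We may then assume that $(L-\epsilon)Q=Q'$, where $Q'$ is zero or already has both properties. Write the full symbol of $Q$ as $\sum_{j\le r}\sigma_j$, with $\sigma_j$ of degree $j$ in $\xi$. The terms of degree $j+1$ in the equation read

$$\xi\cdot\partial_x\sigma_j=F_j .$$

Here $F_j$ is built from $Q'$, $V$, $V'$ and $\sigma_{j+1},\dots,\sigma_r$ by multiplication and differentiation.

Apply the $SL_2$ fact, with $p=j+1$, $q=j$ and $k=1$, to the Taylor expansion at any point. It shows that each $x$-derivative of order $j+1$ of the coefficients of $\sigma_j$ is a fixed linear combination of derivatives of order $j$ of the coefficients of $F_j$. Both properties survive integration, so they follow by descending induction on $j$.

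The part of degree $r+k$ in the symbol of $L^kQ$ is $(-2\xi\cdot\partial_x)^k\sigma$. Since $Q$ is finite, this vanishes for large $k$. The $SL_2$ fact then shows that $\sigma$ is a polynomial of degree less than $r+k$ in $x$.

**Local modules.** Let $\mathcal F$ be the space of formal sums of terms $f(y)\,t^\gamma(\log t)^j$ with $f\in\mathcal R$. In each sum $j$ is bounded and $\gamma$ runs over finitely many sets $\gamma_0+\mathbb Z_{\ge0}$. Put

$$\mathcal F_l=\begin{cases}t^l\,\mathcal R[[t^2]]+t^{1-l}\,\mathcal R[[t^2]],& l\notin\frac12+\mathbb Z,\\ t^l\log t\ \mathcal R[[t^2]]+t^{1-l}\,\mathcal R[[t^2]],& l=\frac12,\frac32,\dots\end{cases} \tag{A1}$$

The operator $H_0=-\partial_t^2+l(l-1)t^{-2}$ satisfies

$$H_0t^\gamma=-(\gamma-l)(\gamma+l-1)\,t^{\gamma-2}.$$

This formula and its $\gamma$-derivative show that $H_0$ maps $\mathcal F_l$ onto itself and that its kernel lies in $\mathcal F_l$. For $l=\frac32,\frac52,\dots$, the one power missed by the images of powers is $t^{l-2}$, and it is a nonzero multiple of $H_0(t^l\log t)$. Hence $H_0$ is injective on $\mathcal F/\mathcal F_l$.

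By (3), $H-H_0$ preserves $\mathcal F_l$ and does not lower exponents. Take $F\notin\mathcal F_l$, and choose a component of $F$ outside $\mathcal F_l$ whose exponent $\gamma$ has least real part. Then $H^kF$ has a nonzero component with exponent $\gamma-2k$ for every $k$. Consequently, any $H$-invariant subspace whose exponents have real parts bounded below lies in $\mathcal F_l$. The same holds for $H'$ and $\mathcal F_{l'}$.

Let $\mathcal Q$ be the finite dimensional span of the $L^kQ$. The exponents in $\mathcal Q\mathcal F_l$ are bounded below. This space is $H'$-invariant, because $H'QF=(LQ)F+QHF$. Therefore

$$Q\,\mathcal F_l\subset\mathcal F_{l'}. \tag{A2}$$

**Proof of (F1) and (F2).** Write $Q=\sum_{j\le J}(\log t)^jQ_j$, where the $Q_j$ contain no logarithms and $Q_J\ne0$. An operator without logarithms has an expansion

$$\sum_ct^cP_c(\theta,y,\partial_y),\qquad\theta=t\partial_t, \tag{A3}$$

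with each $P_c$ polynomial in $\theta$. Hence $Q_J(t^{l+2k}f)\ne0$ for some $k\ge0$ and some $f\in\mathcal R$.

Apply (A2) to $t^{l+2k}f$, or to $t^{l+2k}f\log t$ in the second case of (A1). The coefficient of the highest power of $\log t$ in the result is $Q_J(t^{l+2k}f)$. So $\mathcal F_{l'}$ contains an exponent in $l+\mathbb Z$, which proves (F2).

It follows that $l$ and $l'$ fall under the same case of (A1), and comparing powers of $\log t$ gives $J=0$. This applies to every branch of $Q$ at every hyperplane. Loops around the hyperplanes generate the fundamental group of their complement, so $Q$ is single valued. This proves (F1).

**Proof of (F3) and (F4).** Split (A3) as $Q=Q^++Q^-$, where $Q^+$ contains the terms with $c\equiv m\pmod2$.

If $l$ is not an integer, (A2) implies

$$t^l\mathcal R[[t^2]]\to t^{l'}\mathcal R[[t^2]],\qquad t^{1-l}\mathcal R[[t^2]]\to t^{1-l'}\mathcal R[[t^2]] \tag{A4}$$

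under $Q$. For $2l\notin\mathbb Z$ this follows by comparing exponents modulo integers. For half-odd $l$, the first inclusion follows from the coefficient of $\log t$, and the second from the absence of logarithms in the image. By parity, $Q^-$ annihilates $t^l\mathcal R[[t^2]]$. Thus $Q^-=0$, which is (F4).

If $l$ is an integer, the two summands in (A1) have opposite parity. Then $Q^+$ satisfies (A4), while $Q^-$ maps $t^{1-l}\mathcal R[[t^2]]$ into $t^{l'}\mathcal R[[t^2]]$.

Now suppose that an operator (A3), with all $c\equiv e\pmod 2$, maps $t^\gamma\mathcal R[[t^2]]$ into $t^{\gamma+e}\mathcal R[[t^2]]$, where $e\ge0$. For $c<e$, the polynomial $P_c$ vanishes at the $(e-c)/2$ points $\theta=\gamma+2k$ with $0\le k<(e-c)/2$. Every monomial $t^{c+j}\tau^j$ in the principal symbol therefore has $c+2j\ge e$. This inequality is automatic when $c\ge e$. So the symbol vanishes to order at least $e$ at $t=\tau=0$.

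For $Q^+$ we take $(\gamma,e)=(l,m)$ if $m\ge0$, and $(1-l,-m)$ if $m<0$. For $Q^-$ we take $(1-l,\ l+l'-1)$, and note that $l+l'-1\ge|m|$ because $l,l'\ge1$. This proves (F3).

## APPENDIX B: THE LEAST ORDER FOR $A_{N-1}$

Let $\mathcal A_j$ be the part of $\mathcal A$ of total degree $j$, and put $d=d_N$. Then $r_N$ is the least value of $(j+k)/2$ for which $S^k\subset\mathcal A_j$, and always $k\equiv j\pmod2$. Two criteria follow.

* $r_N=\lceil d/2\rceil$ if and only if $\mathcal A_d$ contains $S^0$ or $S^1$, or $d$ is odd and $\mathcal A_{d+1}$ contains $S^0$.
* $r_N\le\lceil d/2\rceil+1$ if $\mathcal A_d$ contains some $S^k$ with $k\le3$, or if $\mathcal A_{d+1}$ contains some $S^k$ with $k\le2$.

Put $C(s,u)=\mathrm{Sym}^sS^u$. As $SL_2$ modules, $C(s,u)\cong C(u,s)\cong\Lambda^sS^{s+u-1}$. Closed shells are singlets, so $\mathcal A_d\cong C(s,u)$, and $su\equiv d\pmod2$. The case $s=0$ is therefore settled. For $s\ge1$, the degree is raised by one by moving a particle from shell $n$ to shell $n+1$, or from shell $n-1$ to shell $n$. Thus

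$$\mathcal A_{d+1}\cong\big[S^{n+1}\otimes C(s-1,u+1)\big]\oplus\big[S^{n-1}\otimes C(s+1,u-1)\big]. \tag{B1}$$

Let $v=\min(s,u)$ and $v'=\max(s,u)$. A copy of $S^k$ in $C(v,v')$ is a covariant of degree $v'$ and order $k$ of the binary form of degree $v$. We use the classical tables of these covariants [20].

**$v\ge5$.** The multiplicity of $S^{su-2j}$ is $p_j-p_{j-1}$, where $p_j$ is the coefficient of $q^j$ in $\binom{s+u}{s}_q$. Pak and Panova [21] proved that $p_j>p_{j-1}$ for $2\le j\le su/2$, except for $\{6,6\}$ and the eight pairs in item 4 after (12). Outside these pairs, $\mathcal A_d$ therefore contains $S^0$ or $S^1$. For $\{6,6\}$, the cube of the quadratic invariant of the sextic gives $S^0$.

For the other eight pairs $d$ is even and there is no invariant. Indeed, the invariants of the quintic are generated in degrees $4,8,12,18$, those of the sextic in degrees $2,4,6,10,15$, and the septic has none of degree 10. There is, however, a covariant of order 2. The quintic and the septic have one of degree 2, which we multiply by powers of an invariant of degree 4. The sextic has one of degree 3, which we multiply by powers of its quadratic invariant. So $e_N=1$ for these eight pairs.

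**$v=4$.** The quartic has invariants of degrees 2 and 3, and hence of every degree $v'\ge4$. So $e_N=0$.

**$v=2$.** Here $d$ is even and $C(2,v')=S^{2v'}\oplus S^{2v'-4}\oplus\cdots$. This contains $S^0$ when $v'$ is even. When $v'$ is odd its smallest member is $S^2$, and $e_N=1$.

**$v=3$.** The covariants of the cubic are generated in (degree, order) $=(1,3),(2,2),(3,3),(4,0)$. The least order in degree $v'$ is thus 0 for $v'\equiv0\pmod4$, 2 for $v'\equiv2\pmod4$, and 3 for odd $v'$. The first two cases give $e_N=0$ and $e_N=1$, respectively.

For odd $v'$, both $d$ and $n=v'+2\ge5$ are odd. In (B1), one of $S^{n\pm1}$ is paired with $C(2,n-1)$ and the other with $C(4,n-3)$. Let $4q$ be whichever of $n\pm1$ is divisible by 4. Then $C(2,n-1)$ contains $S^{4q}$. So does $C(4,n-3)$: for $n=5$ take the Hessian of the quartic, and for $n\ge7$ take the $q$-th power of the quartic times an invariant of degree $n-3-q\ge2$. Hence $\mathcal A_{d+1}$ contains $S^0$, and $e_N=0$.

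**$v=1$.** Now $\mathcal A_d\cong S^n$, and $n=1$ gives $e_N=0$. Let $n\ge2$. If $s=1$, then $u=n$ and

$$\mathcal A_{d+1}\cong S^{n+1}\oplus\big[S^{n-1}\otimes C(2,n-1)\big].$$

The least $k$ with $S^k\subset\mathcal A_{d+1}$ is 0 for $n\equiv1\pmod4$, 1 for even $n$, and 2 for $n\equiv3\pmod4$. If $u=1$, then $s=n$ and $S^{n+1}$ and $S^{n-1}$ change places. The least $k$ is then 0 for $n\equiv3\pmod4$, 1 for even $n$, and 2 for $n\equiv1\pmod4$. The two criteria now give items 1 and 2 after (12).

This proves (12). The same cases show that $\Lambda^sS^\nu$, when nonzero, always contains an $S^k$ with $k\le\max(3,\nu)$, as used in Sec. II.B.
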